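# Tubes, trees and the homology of small hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed orientable hyperbolic 3-manifold. We prove that $\dim H_1(M;\mathbb F_p)\le 2$ for every odd prime $p$ if $\operatorname{vol}M\le1.3$, and that $\dim H_1(M;\mathbb F_p)\le 3$ for every prime $p$ if $\operatorname{vol}M\le1.5$. The previous threshold, due to Agol, Culler and Shalen, was $1.22$. For arbitrary volume we prove $\dim H_1(M;\mathbb F_p)<14.5\operatorname{vol}M$, where the previous constant was $168.602$. We also lower Przeworski's bound on the density of an embedded tube from $0.91$ to $0.8691$.

## 1. Introduction

Throughout, $M=\mathbb H^3/\Gamma$ is a closed orientable hyperbolic 3-manifold, and $h_p(M)=\dim H_1(M;\mathbb F_p)$.

### Previous results

Agol, Culler and Shalen [ACS] proved that if $\operatorname{vol}M\le1.22$, then $h_p(M)\le2$ for $p\neq2,7$ and $h_p(M)\le 3$ for $p=2,7$. The exception at $7$ can be removed by inserting the later tube theorem of Gabai and Trnkova [GT] into their proof. To my knowledge the threshold $1.22$ has not been improved; see the account in [DS, §1]. The related results are as follows.

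- The manifolds of volume at most $1.01749$ are classified [GHMTY], and have two-generator fundamental groups. This was also the largest volume known to force a two-generator subgroup of finite index; compare [Sh, Theorem 3.1].
- For $p=2$, volumes at most $1.83$, $3.08$ and $3.69$ force $h_2\le4$, $5$ and $7$ respectively [DS, CS, GS3]. These results neither imply nor follow from ours.
- Guzman and Shalen, improving on [ALM], proved $h_p(M)<168.602\operatorname{vol}M$ [GS1]. Under extra topological hypotheses they obtained the constant $157.763$ [GS2].

### New results

**Theorem A.**

1. If $\operatorname{vol}M\le1.3$, then $h_p(M)\le2$ for every odd prime $p$.
2. If $\operatorname{vol}M\le1.5$, then $\pi_1M$ has a two-generator subgroup of finite index, and $h_p(M)\le3$ for every prime $p$.
3. If $\operatorname{vol}M\le1.08$, then $\pi_1M$ is generated by two elements. In particular $h_2(M)\le2$.

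The bound $2$ in (1) is attained for $p=3,5$ [ACS]. We do not decide whether (1) holds for $p=2$.

**Theorem B.** For every $M$ and every prime $p$, we have $h_p(M)<14.5\operatorname{vol}M$. If $\pi_1M$ has no two-generator subgroup of finite index, then $\operatorname{rank}\pi_1M<14.5\operatorname{vol}M$.

One ingredient improves Przeworski's density bound $0.91$ [Pr].

**Theorem C.** Suppose that a closed geodesic of length $\ell$ in $M$ has an embedded open tube of radius $R$. Put $y=\tanh^2R$. Then
$$\operatorname{vol}M\ \ge\ \pi\ell\,\Phi(R),\qquad \Phi(R)=\frac{\log(1+y/3)}{\log\big(4/(3+y)\big)}.$$
In particular, the tube occupies at most the fraction $1/(4\log\frac43)<0.8691$ of the volume of $M$.

The main new tools are a convexity property of the overlap of two tubes (§3) and a lower bound for tube volume obtained by counting edges in a tree (§5). Parts (1) and (3) of Theorem A follow the drilling strategy of [ACS], with stronger estimates. Part (2) uses no drilling. Some quoted results are computer-assisted, but the numerical estimates made here can be checked on a calculator.

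## 2. Quoted results

Call a group *2-free* if all its two-generator subgroups are free.

**(F1)** [GT] Either $M$ is the manifold Vol3, or some closed geodesic in $M$ has an embedded tube of radius $R_0=\frac12\log3$. The group $\pi_1(\mathrm{Vol3})$ has two generators [ACS, §7].

**(F2)** If $h_p(M)\ge4$ for some $p$, then $\Gamma$ has no two-generator subgroup of finite index [SW, Proposition 1.1]. If $\Gamma$ has no such subgroup, it is 2-free [JS, Theorem VI.4.1].

**(F3)** The complement of a simple closed geodesic in $M$ has a complete hyperbolic metric of finite volume [Ag1].

**(F4)** For a smooth metric $g$ with scalar curvature $S_g$, put $I(g)=\int(|S_g|/6)^{3/2}\,dv_g$. If $X$ is a closed orientable hyperbolic 3-manifold, then $\operatorname{vol}X\le I(g)$ for every metric $g$ on $X$. This is a consequence of Perelman's work; see [KL, Proposition 93.10] and [Vi, §2.1].

**(F5)** Let $N$ be an orientable one-cusped hyperbolic 3-manifold of finite volume, and let $v$ be the volume of its maximal cusp. Let $P\le\pi_1N$ be the stabilizer of a horoball covering this cusp, and let $g\in\pi_1N$ carry that horoball to a tangent one. Then:

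- $v\le0.8533\operatorname{vol}N$ [Bö];
- if $v<\pi$, then $\langle P,g\rangle$ has finite index in $\pi_1N$ [Ag2];
- if $v\le2.62$, then $\langle P,g\rangle=\pi_1N$ [GHMTY, §1].

**(F6)** [Bl] A packing of the Euclidean plane by discs whose radii lie in an interval $[\frac34 r,r]$ has density at most $\pi/\sqrt{12}$.

## 3. The overlap of two tubes

Let $T_r(A)$ be the open $r$-neighbourhood of a geodesic $A\subset\mathbb H^3$. In Fermi coordinates $(r,u,\varphi)$ about $A$, the metric is $dr^2+\cosh^2r\,du^2+\sinh^2r\,d\varphi^2$. The volume element is $\frac12\,d(\sinh^2r)\,du\,d\varphi$.

Let $B$ be a geodesic at distance $2\rho>0$ from $A$. Define
$$D_B(r)=\{(u,\varphi):(r,u,\varphi)\in T_r(B)\},\qquad \alpha_B(r)=\iint_{D_B(r)}du\,d\varphi .$$
Some isometry exchanges $A$ and $B$, so the equidistant surface cuts $T_r(A)\cap T_r(B)$ into two congruent halves. Integrating over the half nearer to $B$ gives
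$$\operatorname{vol}\big(T_r(A)\cap T_r(B)\big)=\int_0^r\alpha_B(r')\,d(\sinh^2r').\tag{1}$$

**Lemma 1.** The function $\alpha_B(r)$ vanishes for $r\le\rho$, and is a nondecreasing convex function of $\log\tanh r$.

*Proof.* The vanishing follows from the triangle inequality. Put $s=\sinh\rho$, $c=\cosh\rho$ and $t=s/c$.

*Step 1: the equidistant surface.* Use the Klein model, with coordinates $(x,y,z)$. We may assume that $A$ passes through $(0,0,-t)$ in the direction $(b,-a,0)$, and that $B$ passes through $(0,0,t)$ in the direction $(b,a,0)$. Here $a,b\ge0$ and $a^2+b^2=1$. The Fermi coordinates about $A$ satisfy
$$\cosh r\;e^{\pm u}=\frac{c+sz\pm(bx-ay)}{\sqrt{1-x^2-y^2-z^2}},\qquad \sinh r\;e^{i\varphi}=\frac{s+cz+i(ax+by)}{\sqrt{1-x^2-y^2-z^2}}.$$
The formulas for $B$ are obtained by changing the signs of $z$ and $a$. Hence the equidistant surface is $z=-abxy/(sc)$. On this surface the two numerators factor as
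$$(c\pm bx)(c\mp ay)/c\qquad\text{and}\qquad(s+iax)(s+iby)/s .$$
Therefore, on the surface,
$$u=\operatorname{artanh}\frac{bx}c-\operatorname{artanh}\frac{ay}c,\qquad \varphi=\arctan\frac{ax}s+\arctan\frac{by}s,\qquad \tanh^2r=t^2XY,$$
where
$$X=\frac{1+a^2x^2/s^2}{1-b^2x^2/c^2},\qquad Y=\frac{1+b^2y^2/s^2}{1-a^2y^2/c^2}.$$
The surface is parametrized by the pairs $(x,y)$ with $|bx|<c$, $|ay|<c$ and $t^2XY<1$.

Monotonicity of the terms in $u$ and $\varphi$ shows that $(x,y)\mapsto(u,\varphi)$ is injective. So each normal ray from $A$ meets the surface at most once. Along such a ray, $d(\cdot,A)-d(\cdot,B)$ starts negative and is nondecreasing. Thus $D_B(r)$ is the image of $\{XY<e^{2L}\}$, where $L=\log(\tanh r/t)$.

*Step 2: an integral formula.* Differentiation gives
$$du\,d\varphi=\frac1{sc}\Big(\frac{b^2}Y+\frac{a^2}X\Big)\frac{dx}{1-b^2x^2/c^2}\,\frac{dy}{1-a^2y^2/c^2}.$$
For $x,y>0$ we also have
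$$\frac{dx}{1-b^2x^2/c^2}=\frac{s\,dX}{2\sqrt{(X-1)(a^2+b^2t^2X)}},\qquad \frac{dy}{1-a^2y^2/c^2}=\frac{s\,dY}{2\sqrt{(Y-1)(b^2+a^2t^2Y)}}.$$
Summing over the four quadrants,
$$\alpha_B(r)=\iint_{\substack{X,Y>1\\XY<e^{2L}}}\frac{t\,(b^2X+a^2Y)}{\sqrt{(X-1)(Y-1)(a^2+b^2t^2X)(b^2+a^2t^2Y)}}\,\frac{dX\,dY}{XY}.$$
This is continuous in $(a,b)$, so we may assume $ab>0$. Put
$$X=e^{l+v},\qquad Y=e^{l-v},\qquad \kappa=\log(b/a),\qquad m(l)=\cosh(l+2\log t).$$
Then
$$(X-1)(Y-1)=2e^l(\cosh l-\cosh v),\qquad b^2X+a^2Y=2ab\,e^l\cosh(v+\kappa),$$
$$(a^2+b^2t^2X)(b^2+a^2t^2Y)=2a^2b^2t^2e^l\big(m(l)+\cosh(v+2\kappa)\big).$$
Consequently, for $L\ge0$, we have $\alpha_B(r)=2\int_0^LJ(l,m(l))\,dl$, where
$$J(l,m)=\int_{-l}^l\frac{g_m(v)\,dv}{\sqrt{\cosh l-\cosh v}},\qquad g_m(v)=\frac{\cosh(v+\kappa)}{\sqrt{m+\cosh(v+2\kappa)}}.$$

*Step 3: monotonicity.* It remains to show that the positive function $J(l,m(l))$ is nondecreasing. Since $l<-\log t$, the function $m(l)$ is decreasing. Also $J$ decreases in $m$. So it suffices to show that $J(l,m)$ is nondecreasing in $l$ for fixed $m\ge1$.

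Put
$$\psi(w)=\frac{e^w}{\sqrt{m+\cosh w}},\qquad\sigma=\frac{\sinh w}{m+\cosh w},\qquad\gamma=\frac{\cosh w}{m+\cosh w}.$$
Since $m\ge1$, we have $\gamma^2-\sigma^2\le(1-\gamma)^2$, that is, $2\gamma\le1+\sigma^2$. Hence
$$\frac{\psi''}{\psi}=1-\sigma+\frac34\sigma^2-\frac\gamma2\ \ge\ \frac14+\frac{(1-\sigma)^2}2\ \ge\ \frac14 .$$
The function $g_m$ is a positive combination of $\psi(v+2\kappa)$ and $\psi(-v-2\kappa)$. Its even part $G$ therefore satisfies $G''\ge G/4$ and $G'(0)=0$. It follows that $G'\cosh\frac v2-\frac12G\sinh\frac v2\ge0$ for $v\ge0$. So $G(v)/\cosh\frac v2$ is nondecreasing for $v\geq 0$.

Finally, the substitution $\sinh\frac v2=\sinh\frac l2\,\sin\vartheta$ gives
$$J(l,m)=2\sqrt2\int_0^{\pi/2}\frac{G(v)}{\cosh(v/2)}\,d\vartheta .$$
For fixed $\vartheta$, the value $v$ increases with $l$. This proves the lemma. ∎

Write $\alpha_B(\infty)=\lim_{r\to\infty}\alpha_B(r)$.

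**Lemma 2.** If $q=e^{-2\rho}\le\frac13$, then
$$\alpha_B(\infty)\ge4\pi q\,\frac{1-q^2}{1+q^2}\,W(q),\qquad W(q)=1+1.2q^2+1.94q^4+3.48q^6+6.77q^8 .$$

*Proof.* In the upper half-space model, let $A$ have endpoints $0,\infty$. We may let $B$ have endpoints $z_1=\tanh\frac\delta2$ and $z_2=\coth\frac\delta2$, where $\delta=2\rho+i\theta$ is the complex distance. The normal ray with coordinates $(u,\varphi)$ ends at $z=e^\zeta$, where $\zeta=u+i\varphi$. Along this ray,
$$e^{d(\cdot,B)-d(\cdot,A)}\longrightarrow\frac{|z-z_1||z-z_2|}{|z||z_1-z_2|}=|\omega|,\qquad\text{where }\ \omega=\sinh\delta\cosh\zeta-\cosh\delta .$$
So the increasing union of the sets $D_B(r)$ contains $\{|\omega|<1\}$.

The map $\zeta\mapsto\omega$ has degree two from $\mathbb C/2\pi i\mathbb Z$ onto $\mathbb C$, and $(d\omega/d\zeta)^2=(\omega+e^\delta)(\omega+e^{-\delta})$. After rotating $\omega$ we obtain
$$\alpha_B(\infty)\ \ge\ 2q\int_{|\omega|<1}\frac{d^2\omega}{|\omega+q|\,|1+qe^{-2i\theta}\omega|}\ \ge\ 2q\int_{|\omega|<1}\frac{d^2\omega}{|\omega+q|\,|1-q\omega|}.$$
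The second step is the rearrangement inequality on each circle $|\omega|=\text{const}$, where $1/|\omega+q|$ and $1/|1-q\omega|$ are oppositely ordered.

Substitute $\omega=(\xi-q)/(1-q\xi)$, and put
$$F(\xi)=(1-q\xi)^{-1}\Big(1-\frac{2q\,\xi}{1+q^2}\Big)^{-1/2}=\sum_{n\ge0}c_n\xi^n.$$
The lower bound becomes
$$2q\,\frac{1-q^2}{1+q^2}\int_{|\xi|<1}|F(\xi)|^2\,\frac{d^2\xi}{|\xi|}=4\pi q\,\frac{1-q^2}{1+q^2}\sum_{n\ge0}\frac{c_n^2}{2n+1}.$$
Since $2/(1+q^2)\ge\frac95$, the number $c_n/q^n$ is at least the $n$th Taylor coefficient of $(1-x)^{-1}(1-\frac95x)^{-1/2}$. These coefficients begin $1,\ 1.9,\ 3.115,\ 4.9375,\ 7.9079\ldots-0.1$; explicitly, they are the partial sums of $1,\ 0.9,\ 1.215,\ 1.8225,\ 2.8704375$. The first five terms of the series therefore sum to at least $W(q)$. ∎

## 4. Proof of Theorem C

The lifts of the geodesic are pairwise at distance at least $2R$. Fix a lift $A$, with stabilizer $\langle f\rangle$. Define $R'$ by $\sinh R'=\frac2{\sqrt3}\sinh R$.

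We claim that the sets $D_B(R')$, for the lifts $B\ne A$, are pairwise disjoint. Otherwise some point is at distance $R'$ from $A$ and at distance less than $R'$ from two other lifts. Two of the three perpendiculars from this point make an angle of at most $2\pi/3$. The distance $d$ between their feet then satisfies
$$\cosh d<\cosh^2R'+\tfrac12\sinh^2R'=\cosh2R,$$
which is impossible.

The group $\langle f\rangle$ permutes the lifts $B\neq A$ freely, and its quotient of the $(u,\varphi)$-cylinder has area $2\pi\ell$. Summing over orbit representatives, we get $\sum_B\alpha_B(R')\le2\pi\ell$. Since $\alpha_B(R)=0$, Lemma 1 gives
$$\sum_B\alpha_B(r)\le2\pi\ell\,\mu(r)\quad\text{for }R\le r\le R',\qquad \mu(r)=\frac{\log(\tanh r/\tanh R)}{\log(\tanh R'/\tanh R)}.$$
If $(u,\varphi)$ lies in no $D_B(r)$, then $(r,u,\varphi)$ is at least as close to $A$ as to any other lift. Modulo $\langle f\rangle$ and a null set, such points inject into $M$. Therefore
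$$\frac{\operatorname{vol}M}{\pi\ell}\ge\sinh^2R+\int_R^{R'}(1-\mu)\,d(\sinh^2r)=\int_R^{R'}\sinh^2r\,d\mu=\frac{\log(\cosh R'/\cosh R)}{\log(\tanh R'/\tanh R)}=\Phi(R).$$

The tube has volume $\pi\ell\sinh^2R$. Put $E(y)=\Phi(R)/\sinh^2R$ and $\lambda(w)=\int_0^1e^{w\tau}d\tau$. Then
$$E(y)=\frac43\,\frac{\lambda\big(\log\frac{3+y}4\big)}{\lambda\big(\log\frac{3+y}3\big)}.$$
Now $(\log\lambda)''$ is the variance of a probability measure on $[0,1]$, so it lies in $[0,\frac14]$. Hence
$$-0.03<-\tfrac1{12}\log\tfrac43\le(\log E)'(y)\le0.\tag{2}$$
In particular $E(y)\ge E(1)=4\log\frac43$. ∎

At $R_0=\frac12\log3$ we have $y=\frac14$, and
$$\Phi(R_0)=\frac{\log(13/12)}{\log(16/13)}>0.3854.\tag{3}$$

## 5. Counting in a tree, and Theorem A(2)

The next proof integrates the fact that a finite forest has no more edges than vertices. The same principle underlies the inequality for independent generators in [GLP].

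**Lemma 3.** Let $A$ be a lift of a simple closed geodesic of length $\ell$, with stabilizer $\langle f\rangle$. If $f$ and $w\in\Gamma$ freely generate a free group $H$, then $\alpha_{wA}(\infty)\le\pi\ell$.

*Proof.* Form the graph with vertex set $H/\langle f\rangle$ and, for each $h\in H$, an edge from $h\langle f\rangle$ to $hw\langle f\rangle$. This is the Bass–Serre tree of $H$, viewed as an HNN extension of $\langle f\rangle$ over the trivial group.

For $x\in\mathbb H^3$, the vertices $h\langle f\rangle$ with $x\in T_r(hA)$ span a finite forest. So
$$\#\{h\in H:x\in h(T_r(A)\cap T_r(wA))\}\ \le\ \#\{h\langle f\rangle:x\in hT_r(A)\}.$$
Integrating over a fundamental domain for $H$ gives
$$\operatorname{vol}\big(T_r(A)\cap T_r(wA)\big)\le\operatorname{vol}\big(T_r(A)/\langle f\rangle\big)=\pi\ell\sinh^2r .$$
Divide by $\sinh^2r$, apply (1), and let $r\to\infty$. ∎

**Remark.** The same argument proves the $\log(2k-1)$ theorem [ACS, Theorem 4.1] without using tameness. Suppose $g_1,\dots,g_k$ freely generate a Kleinian group, and put $d_i=d(x,g_ix)$. Using balls and the Cayley tree gives
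$$\sum_i\operatorname{vol}\big(B_r(x)\cap B_r(g_ix)\big)\le\operatorname{vol}B_r(x).$$
The $i$th term is twice the volume of the part of $B_r(x)$ beyond a plane at distance $d_i/2$. That plane subtends the fraction $1/(1+e^{d_i})$ of the visual sphere. Letting $r\to\infty$ gives $\sum_i1/(1+e^{d_i})\le\frac12$.

**Proof of Theorem A(2).** By (F2), it suffices to show that $\operatorname{vol}M>1.5$ when $\Gamma$ has no two-generator subgroup of finite index. In that case $\Gamma$ is 2-free. By (F1), some simple closed geodesic, of length $\ell$, has maximal tube radius $R\ge R_0$.

Choose lifts $A$ and $wA$ at distance $2R$, and let $f$ generate the stabilizer of $A$. The group $\langle f,w\rangle$ is free and nonabelian, so $f,w$ is a free basis. With $q=e^{-2R}\le\frac13$, Lemmas 2 and 3 give
$$\ell\ge4q\,\frac{1-q^2}{1+q^2}\,W(q).$$
Since $\sinh^2R=(1-q)^2/(4q)$, Theorem C gives
$$\operatorname{vol}M\ \ge\ \pi(1-q)^2\,\frac{1-q^2}{1+q^2}\,W(q)\,E(y),\qquad y=\Big(\frac{1-q}{1+q}\Big)^2 .$$
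On $(0,\frac13]$ we have $W'/W\le W'(\frac13)<1.2$ and $|dy/dq|\le4$. By (2), the logarithmic derivative of the right side with respect to $q$ is at most $-2+1.2+0.12<0$. So the right side is least at $q=\frac13$.

As $W(\frac13)>1.163$, inequality (3) gives
$$\operatorname{vol}M\ge\pi\cdot\tfrac{16}{15}W(\tfrac13)\cdot\Phi(R_0)>\pi\cdot1.24\cdot0.3854>1.5 .\qquad∎$$

## 6. Drilling

We combine the gluing of Agol and Dunfield [AST, §10], which matches mean curvatures, with Viaggi's use of (F4) to make the error additive [Vi].

**Proposition 4.** Let $C\subset M$ be a closed geodesic of length $\ell$ with an embedded tube of radius $R$. Let $N$ be $M-C$ with its complete hyperbolic metric. Then
$$\operatorname{vol}N\le\operatorname{vol}M+\frac{\pi\ell}2\big(1+e^{-2R}\coth2R\big).$$

*Proof.* We first show that $\operatorname{vol}N\le I(g)$ for any smooth metric $g$ on $N$ whose end is a cusp of constant negative curvature. Since $I$ is scale invariant, we may take the end to be $dt^2+e^{2t}(dx^2+dy^2)$, for $t\le0$.

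Choose a slope of large length $L$ on the torus $t=0$. Take the $x$-direction along it, and put $\eta=\pi/L$. Fix a cutoff function $\chi(t)$ equal to $1$ for $t\le-1$ and to $0$ near $0$. Replace the end by
$$dt^2+(e^t-\chi\eta^2e^{-t})^2dx^2+(e^t+\chi\eta^2e^{-t})^2dy^2,\qquad \log\eta\le t\le0 .$$
This defines a smooth metric $g_L$ on the Dehn filling, because the cone angle at $t=\log\eta$ is $2\eta L=2\pi$. The new metric is hyperbolic for $t\le-1$, and its volume form is at most the old one. On $-1\le t\le0$ it converges smoothly to $g$ as $L\to\infty$. Hence $\limsup I(g_L)\le I(g)$.

By Thurston's Dehn filling theorem, the fillings are eventually hyperbolic and their volumes tend to $\operatorname{vol}N$. So (F4) gives $\operatorname{vol}N\le I(g)$.

We now construct $g$. For a metric $dr^2+e^{2\beta_1(r)}d\varphi^2+e^{2\beta_2(r)}du^2$, put $H=\beta_1'+\beta_2'$ and $\Delta=\beta_1'-\beta_2'$. Its scalar curvature is
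$$S=-2H'-\tfrac32H^2-\tfrac12\Delta^2 .$$
In the hyperbolic tube, $H=2\coth2r$ and $\Delta=2/\sinh2r$.

Put $k=\coth2R$. Take a cutoff $\chi_\varepsilon$ equal to $0$ for $r\le R-2\varepsilon$ and to $1$ for $r\ge R-\varepsilon$, with $|\chi_\varepsilon'|\le2/\varepsilon$. Keep the metric of $M$ outside the tube of radius $R-\varepsilon$. Continue it inward to $r=-\infty$ by prescribing
$$H=2\chi_\varepsilon\coth2r+2(1-\chi_\varepsilon)k,\qquad\Delta=2\chi_\varepsilon/\sinh2r .$$
Call the resulting metric on $N$ $g_\varepsilon$.

On the transition shell, $\coth2r-k=O(\varepsilon)$, so $S$ is bounded independently of $\varepsilon$. The shell therefore contributes $O(\varepsilon)$ to $I(g_\varepsilon)$.

The region $r\le R-2\varepsilon$ is a cusp of curvature $-k^2$. Its boundary area tends to $\pi\ell\sinh2R$, and its volume is that area divided by $2k$. Thus
$$\lim_{\varepsilon\to0}I(g_\varepsilon)=\operatorname{vol}M-\pi\ell\sinh^2R+k^3\,\frac{\pi\ell\sinh2R}{2k}.$$
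This simplifies to the stated bound. ∎

**Corollary 5.** If $M\ne\mathrm{Vol3}$, then $M$ is a Dehn filling of a one-cusped hyperbolic manifold $N$ with $\operatorname{vol}N<2.838\operatorname{vol}M$.

*Proof.* Take the geodesic given by (F1), and put $R=R_0$. Proposition 4 gives $\operatorname{vol}N\le\operatorname{vol}M+\frac{17}{24}\pi\ell$. Theorem C and (3) give $\pi\ell<\operatorname{vol}M/0.3854$. ∎

The corresponding constant in [ACS] is $3.0177$.

## 7. Cusps, and Theorem A(1) and (3)

Let $N$, $P$ and $g$ be as in (F5). The first lemma is a short form of the cusp counting in [ACS, §6].

**Lemma 6.** If $h_p(N)\ge3$ for an odd prime $p$, then the maximal cusp of $N$ has volume at least $\pi$.

*Proof.* By duality, if an orientable finite-volume hyperbolic 3-manifold has $k$ cusps, their classes span a $k$-dimensional subspace of its mod $p$ first homology. So $V=H_1(N;\mathbb F_p)/\operatorname{im}P$ has dimension at least $2$. The natural map $\nu:\pi_1N\to V$ kills every parabolic element.

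Suppose that $Q=\langle P,g\rangle$ has finite index, and that $\mathbb H^3/Q$ has $k$ cusps. The regular cover of $N$ with group $V/\langle\nu(g)\rangle$ has $|V/\langle\nu(g)\rangle|$ cusps, and it is covered by $\mathbb H^3/Q$. Hence
$$k\ge|V/\langle\nu(g)\rangle|.$$
On the other hand, $Q$ has three generators, and $\nu$ kills a $k$-dimensional subspace of $H_1(Q;\mathbb F_p)$. Hence
$$k+\dim\langle\nu(g)\rangle\le3.$$
If $\nu(g)=0$, these inequalities give $p^2\le3$. Otherwise they give $p\le2$. Both are impossible, so $Q$ has infinite index and (F5) applies. ∎

The next lemma improves the bound $3.68$ given by horoball density. It uses the method of expanding a cusp and subtracting overlaps, as in [GMM].

**Lemma 7.** If the maximal cusp of $N$ has volume at least $\pi$, then $\operatorname{vol}N>3.7$.

*Proof.* The cusp torus has area $\mathcal A\ge2\pi$. Normalize one horoball $B_\infty$, with stabilizer $P$, to be the region above height $1$ in upper half-space. Any other horoball has Euclidean diameter $x^2$, with $0<x\le1$. The surface equidistant from it and $B_\infty$ is a hemisphere of radius $x$. Modulo $P$, the region above all these hemispheres embeds in $N$.

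The $P$-orbits of these horoballs come in pairs of equal size, represented by $\gamma B_\infty$ and $\gamma^{-1}B_\infty$ [Ad]. The two orbits are distinct, since otherwise some element would exchange two horoballs and hence fix a point.

Put $h=\frac78$. Let $x_1,\dots,x_n$ list the values $x>h$, once for each pair. The base points of horoballs with parameters $x,x'$ are at distance at least $xx'\ge x+x'-1$. So the discs of radii $x_i-\frac12\in(\frac38,\frac12]$ about the base points form a packing. By (F6),
$$\sum_{i=1}^n(2x_i-1)^2\le\mathcal A/\sqrt3 .$$
Each $x_i$ satisfies both $8x_i-7\le1$ and $8x_i-7\le2(2x_i-1)^2-1$. Use the first inequality if $n\le3$ and the second if $n\ge4$. Since $2\mathcal A/\sqrt3-4>3$, in both cases
$$\sum_i(8x_i-7)\le2\mathcal A/\sqrt3-4 .$$

Above height $h$, a pair of hemispheres of radius $x$ encloses volume at most
$$\Lambda(x)=2\pi\int_h^x\frac{x^2-z^2}{z^3}\,dz=\pi\Big(\frac{x^2}{h^2}-1-2\log\frac xh\Big).$$
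This function is convex, with $\Lambda(h)=0$ and $\Lambda(1)<0.123$. Thus $\Lambda(x)\le0.123(8x-7)$ on $[h,1]$. Counting only the volume above height $h$,
$$\operatorname{vol}N\ge\frac{32}{49}\mathcal A-0.123\Big(\frac{2\mathcal A}{\sqrt3}-4\Big)>0.511\,\mathcal A+0.492>3.7 .\qquad∎$$

**Proof of Theorem A(1) and (3).** Both statements hold for Vol3. Otherwise take $N$ from Corollary 5.

(1) Suppose that $h_p(M)\ge3$ with $p$ odd. Then $h_p(N)\ge3$, so $\operatorname{vol}N>3.7$ by Lemmas 6 and 7. Hence $\operatorname{vol}M>3.7/2.838>1.3$.

(3) If $\operatorname{vol}M\le1.08$, the maximal cusp of $N$ has volume at most $0.8533\cdot2.838\cdot1.08<2.62$. By (F5), $\pi_1N=\langle P,g\rangle$. The image of $P$ in $\pi_1M$ is cyclic, so $\pi_1M$ has two generators. ∎

## 8. Proof of Theorem B

We always have $\operatorname{vol}M>0.94$ (see [GHMTY]), so the homology bound is clear when $h_p(M)\le3$. By (F2), it remains to prove the rank bound when $\Gamma$ is 2-free.

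As in [ALM, GS1], we start from a net in the thick part. We prune its graph to the relative neighbourhood graph [To], in the spirit of Gromov's short bases. We then assign a definite volume to each remaining edge.

**The graph.** Put $\varepsilon=\log3$. By the Remark in §5 with $k=2$, elements of $\Gamma$ that move a common point less than $\varepsilon$ commute. So the set of points moved less than $\varepsilon$ by some nontrivial element is a locally finite disjoint union of open tubes. Its complement $\Theta\subset\mathbb H^3$ is nonempty and connected.

Let $\mathcal S\subset\Theta$ be a maximal $\Gamma$-invariant set whose points are pairwise at least $\varepsilon$ apart. The open $\varepsilon$-balls about $\mathcal S$ cover $\Theta$. Joining points of $\mathcal S$ at distance less than $2\varepsilon$ therefore gives a connected graph, with finitely many edge orbits.

Order these orbits by length, breaking ties arbitrarily. Delete every edge that lies in a triangle whose other two edges belong to earlier orbits. By induction along the order, the remaining graph $\mathcal G$ is connected. Since $\Gamma$ acts freely on $\mathcal G$, its rank is at most the number of edges of $\mathcal G/\Gamma$.

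**Disjoint cones.** Fix $x\in\mathcal S$. For other points $z\in\mathcal S$, put $t_z=\tanh\frac12d(x,z)\ge\frac12$. Let $xy$ be an edge of $\mathcal G$, and put $t=t_y\in[\frac12,\frac45)$. Define
$$k(t)=\coth d(x,y)=\frac{1+t^2}{2t},$$
and define acute angles $\phi(t),\psi(t),\theta(t)$ by
$$\sin\phi=\frac{\sqrt{1-t^2}}2,\qquad\sin\psi=\frac{1-t^2}{2\sqrt3\,t},\qquad\cos\theta=\frac k2 .$$
Note that $\psi\le\phi$ and $\cos2\phi=kt$.

If $xz$ belongs to an earlier orbit than $xy$, then $d(y,z)\ge d(x,y)$, because $xy$ was not deleted. The law of cosines gives
$$\cos\angle yxz\le k(t)\,t_z.\tag{4}$$
The functions $k$ and $\phi$ are decreasing, and $t_z\le t$. So this angle is at least $2\phi(t_z)\ge\phi(t_z)+\phi(t)$. Thus the open cones of half-angle $\phi$ about edges of $\mathcal G$ at $x$ are disjoint whenever the edges lie in different orbits.

At most two edges at $x$ lie in the same orbit. If there are two, their other endpoints are at least $\varepsilon$ apart, so they make an angle of at least $2\psi$. In that case, cut their cones along the bisecting plane and let each keep its own side.

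In every case, project the unit directions of the resulting cone orthogonally along its edge. The image contains a half-disc of radius $\sin\phi$ and an opposite half-ellipse with semiaxes $\sin\phi$ and $\sin\psi$. We have therefore obtained disjoint cones, each containing at least the fraction
$$\sigma(t)=\tfrac18\sin\phi\,(\sin\phi+\sin\psi)=\frac{1-t^2}{32}\Big(1+\frac{\sqrt{1-t^2}}{\sqrt3\,t}\Big)$$
of all directions at $x$. The function $\sigma$ is decreasing.

**Truncation.** Centre the Klein model at $x$. The Voronoi cell of $x$ is cut out by the planes perpendicular to the directions of the points $z$, at Euclidean distances $t_z$. We claim that the cone about $xy$ stays in this cell out to the Euclidean radius
$$\tau(t)=\min\Big\{t,\ \frac1{2\cos(\theta-\phi)}\Big\}.$$
Only points $z$ with $t_z<t$ need checking. By (4), a ray in the cone makes an angle $\beta\ge\arccos(kt_z)-\phi>0$ with $xz$. Since $t_z\ge\frac12$,
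$$\frac{\cos\beta}{t_z}\le k\cos\phi+\sin\phi\sqrt{t_z^{-2}-k^2}\le k\cos\phi+\sin\phi\sqrt{4-k^2}=2\cos(\theta-\phi).$$
This proves the claim. The function $\tau$ is increasing, because $\theta-\phi$ is positive and increasing.

**Volume.** The ball of Euclidean radius $\tau$ about the centre has hyperbolic volume
$$b(\tau)=\pi\Big(\frac{2\tau}{1-\tau^2}-\log\frac{1+\tau}{1-\tau}\Big).$$
So the truncated cone has volume at least $\sigma(t)\,b(\tau(t))$.

On $[0.5,0.55]$ we have $\tau(t)=t$, since $1/(2\cos(\theta-\phi))>0.55$ already at $t=\frac12$. Both $b(t)/t^3$ and $t^3\sigma(t)$ increase on this interval. The volume is therefore at least $\sigma(\frac12)b(\frac12)>0.0345$.

For the remaining values of $t$, evaluate $\tau$ at the left endpoint of each interval and $\sigma$ at the right endpoint:

| range of $t$ | $\tau\ge$ | $b(\tau)\ge$ | $\sigma\ge$ | product $\ge$ |
|---|---|---|---|---|
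| $[0.55,0.62]$ | $0.55$ | $1.06$ | $0.0332$ | $0.035$ |
| $[0.62,0.70]$ | $0.595$ | $1.48$ | $0.0253$ | $0.037$ |
| $[0.70,0.76]$ | $0.625$ | $1.83$ | $0.0197$ | $0.036$ |
| $[0.76,0.80]$ | $0.65$ | $2.19$ | $0.0161$ | $0.035$ |

The Voronoi cells of a set of orbit representatives for $\mathcal S$ have total volume $\operatorname{vol}M$. Each edge of $\mathcal G/\Gamma$ contributes two truncated cones, and all these cones have disjoint interiors. Hence
$$\operatorname{rank}\Gamma\le\frac{\operatorname{vol}M}{2\cdot0.0345}<14.5\operatorname{vol}M.\qquad∎$$
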